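\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of rapid mixing within a phase\\ for $\mathbb Z_2$ synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paliy and Sohn proved that, at large signal-to-noise ratio, Glauber dynamics for the $\mathbb Z_2$ synchronization posterior equilibrates within a phase after $O(n\log n)$ updates, and hence samples the posterior from a spectral initialization. Their proof rests on a modified logarithmic Sobolev inequality obtained by stochastic localization. We give a short elementary proof that uses no such inequality. Near the planted signal, one Glauber update contracts the discrete gradient of every function, provided that the gradient is measured by the Euclidean norm of its $k$ largest entries, with $k$ a small multiple of $n$. This contraction follows from the product rule and the Cauchy--Schwarz inequality, and one drift estimate turns it into a mixing bound. The time window we obtain does not depend on the signal-to-noise ratio.
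\end{abstract}

\section{Introduction}

A low-temperature Ising model can mix exponentially slowly and still relax quickly inside each of its phases. For ferromagnets this has been proved on the complete graph~\cite{LLP10}, and on tori and random regular graphs~\cite{GS22,GSS25,LS26}, by arguments that exploit monotonicity or reduce the dynamics to the magnetization. Neither device is available for a disordered model with interactions of both signs.

A basic example of such a model is the posterior in $\mathbb Z_2$ synchronization. A signal $\theta$ is drawn uniformly from $\Omega:=\{-1,+1\}^n$, and one observes
\[
Y=\frac{\lambda}{n}\theta\theta^\top+W .
\]
The noise $W\sim\mathrm{GOE}(n)$ is symmetric and independent of $\theta$. Its entries on and above the diagonal are independent centered Gaussians, of variance $2/n$ on the diagonal and $1/n$ off it. The posterior of $\theta$ is
\[
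\pi_Y(\sigma)\propto\exp\Big(\frac\lambda2\langle\sigma,Y\sigma\rangle\Big),\qquad\sigma\in\Omega .
\]
Write $m_\theta(\sigma):=\langle\sigma,\theta\rangle/n$ for the overlap with the signal, and $\Omega_\theta^+:=\{\sigma:m_\theta(\sigma)\ge0\}$ for the positive phase. Let $(X_t)_{t\ge0}$ be discrete time Glauber dynamics for $\pi_Y$: each step resamples one uniformly chosen spin from its conditional law.

For large $\lambda$, Montanari and Wu~\cite{MW23} sampled $\pi_Y$ in normalized Wasserstein distance by a diffusion. Li~\cite{Li26} gave a polynomial-time sampler in total variation for all $\lambda>1$, built from TAP approximations and a Metropolis correction. For Glauber dynamics itself, rapid mixing within a phase is the main theorem of Paliy and Sohn~\cite[Theorem~1.1]{PS26}. We give a new proof of that theorem, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
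There is a universal constant $\lambda_0$ such that, for every fixed $\lambda\ge\lambda_0$, with probability $1-o(1)$ over $(\theta,W)$ as $n\to\infty$, the following hold for all integers $t$ with
\[
200\,n\log n\le t\le e^{n}.
\]
\begin{itemize}
\item[(a)] For every $X_0\in\Omega$ with $m_\theta(X_0)\ge200/\lambda$,
\[
\big\|\P_{X_0}(X_t\in\cdot\,)-\pi_Y(\,\cdot\mid\Omega_\theta^+)\big\|_{\TV}\le n^{-10}.
\]
\item[(b)] Let $v(Y)$ be a unit eigenvector for the largest eigenvalue of $Y$, and let $\xi$ be a uniform sign independent of everything else. With $\sign$ applied coordinatewise and $\sign(0)=1$,
\[
\big\|\P_{\sign(v(Y))}(\xi X_t\in\cdot\,)-\pi_Y\big\|_{\TV}\le n^{-10}.
\]
\end{itemize}
\end{theorem}

The statement in~\cite{PS26} has initial overlap $C/\lambda$ and window $C_0n\log n\le t\le e^{n/C_0}$, where $C_0$ depends on $\lambda$. It follows from Theorem~\ref{thm:main} with $C=C_0=200$.

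The proof in~\cite{PS26} begins with a covariance bound for Ising measures conditioned on large magnetization, which uses duplicate variables, negative dependence and the Brascamp--Lieb inequality. It then runs stochastic localization~\cite{CE22} with boundary terms, absorbs those terms, and lifts the resulting entropy inequality to a larger region. We replace these steps by one pointwise gradient estimate and two short inductions. Apart from textbook facts, the only result we quote is the Gaussian tail bound~\eqref{eq:goe} for the norm of a GOE matrix. The Poincar\'e and modified logarithmic Sobolev inequalities of~\cite{PS26} are of independent interest; we neither use nor reprove them.

\subsection{Gradient contraction under a sparse norm condition}

Let $A\in\R^{n\times n}$ be symmetric with zero diagonal, and let $P$ be the Glauber kernel of the Ising measure proportional to $\exp(\frac12\langle\sigma,A\sigma\rangle)$. Put
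\[
\ell(\sigma):=A\sigma,\qquad
\phi(u):=\frac1{1+e^{2u}},\qquad
\Phi(\sigma):=\sum_{i=1}^n\phi(\ell_i(\sigma)).
\]
An update at site $i$ produces a minus spin with probability $\phi(\ell_i(\sigma))$. Let $\sigma^{(i)}$ be $\sigma$ with spin $i$ flipped. The discrete gradient of $f:\Omega\to\R$ is the vector $\nabla f(\sigma)\in\R^n$ with entries
\[
\nabla_if(\sigma):=f(\sigma^{(i)})-f(\sigma).
\]
For an integer $1\le k\le n$, a vector $g\in\R^n$ and a matrix $M\in\R^{n\times n}$, define the norms
\[
\|g\|_{[k]}:=\max_{|S|\le k}\|g_S\|_2,\qquad
\|M\|_{k\times k}:=\max_{|S|,|T|\le k}\|M_{S,T}\|_{\op},
\]
where $S,T\subseteq[n]$ and subscripts denote restriction. The next estimate is the heart of the paper.

\begin{theorem}\label{thm:gradient}
Suppose that
\begin{equation}\tag{H1}\label{H1}
\|A\|_{k\times k}\le\frac1{40}.
\end{equation}
Then, for every $f:\Omega\to\R$ and every $\sigma\in\Omega$ with $\Phi(\sigma)\le k$,
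\[
\|\nabla Pf(\sigma)\|_{[k]}^2
\le\Big(1-\frac3{4n}\Big)P\big(\|\nabla f\|_{[k]}^2\big)(\sigma)
+\frac1{4n}\|\nabla f(\sigma)\|_{[k]}^2 .
\]
\end{theorem}

The two coefficients sum to $1-1/(2n)$, so the gradient contracts at a rate of order $1/n$.

Propagating discrete derivatives is a classical idea. It underlies Dobrushin-type conditions~\cite[Chapter~I]{Lig85}, which Dyer, Goldberg and Jerrum~\cite{DGJ09} formulated for arbitrary matrix norms. Those conditions involve the absolute values of the influences, which are too large here by a factor of order $\sqrt n$. Theorem~\ref{thm:gradient} is closer in form to the Bakry--\'Emery commutation inequality~\cite{BE85}; see~\cite{Sal25} for Markov chains and~\cite{CCZ26} for Ising models under a Dobrushin-type condition. Wang~\cite{Wan26} treated the high-temperature Sherrington--Kirkpatrick model by an integrated Bakry--\'Emery estimate, using a Taylor expansion that keeps the signs of the couplings, as ours does.

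The observation that only small submatrices of the interaction matter near an ordered state comes from Bandeira, El Alaoui and R\"odder~\cite{BER26} and from~\cite{PS26}; see also~\cite{KSTZ26} for fixed magnetization. The norm $\|\cdot\|_{[k]}$ is known as the dual of the $k$-support norm~\cite{AFS12}. What is new here, to our knowledge, is that Glauber dynamics contracts gradients pointwise in this norm.

\subsection{Lifting the contraction to a mixing bound}

Let $r(\sigma)$ be the number of minus spins of $\sigma$. A single bound on $\Phi$ both drives the chain toward the \emph{core} $\{r<k\}$ and makes Theorem~\ref{thm:gradient} applicable there.

\begin{theorem}\label{thm:mixing}
Fix $\delta\in(0,1)$ and let $n$ be sufficiently large in terms of $\delta$. Let $k,R$ be integers with $\delta n\le k\le\min\{n,R\}$. Suppose that \eqref{H1} holds and that
\begin{equation}\tag{H2}\label{H2}
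\Phi(\sigma)\le\frac{r(\sigma)}4+\frac k{16}\qquad\text{whenever } r(\sigma)\le R.
\end{equation}
Then, for all $\sigma,\tau\in\Omega$ with $r(\sigma),r(\tau)\le R-k$,
\[
\|P^t(\sigma,\cdot)-P^t(\tau,\cdot)\|_{\TV}\le n^{-12},\qquad t\ge200\,n\log n .
\]
\end{theorem}

The proof uses an exponential Lyapunov function. This is a standard tool~\cite{MT09}, which also appears in the lifting argument of~\cite{PS26}.

\section{Proof overview}\label{sec:overview}

We first explain the choice of norm, and then deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:mixing}. Theorems~\ref{thm:gradient} and~\ref{thm:mixing} are proved in Sections~\ref{sec:gradient} and~\ref{sec:lifting}. The estimates on the disorder are proved in Section~\ref{sec:estimates}.

\subsection{The choice of norm}

By the product rule, $\nabla Pf(\sigma)$ is the sum of two terms. The first is an average of gradients at neighboring configurations. It has total weight only $1-1/n$, because updating site $i$ erases the dependence on $\sigma_i$. The second is $n^{-1}M\diag(w)\nabla f(\sigma)$. Here $M$ is close to $4A$ up to signs of rows and columns, and $w_j$ is the variance of the indicator that an update at $j$ flips the spin.

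At low temperature $M$ has large operator norm, and some of the $w_j$ are of order one, so the second term need not be small in the Euclidean norm. However, $\sum_jw_j\le\Phi(\sigma)\le k$, so $w$ is a convex combination of indicators of sets of size at most $k$. Multiplication by $\diag(w)$ therefore selects $k$ columns of $M$, and the norm $\|\cdot\|_{[k]}$ selects $k$ rows. Only the small blocks controlled by \eqref{H1} remain.

\subsection{Proof of the synchronization theorem}

Given $\theta$, the matrix $\diag(\theta)W\diag(\theta)$ is again GOE, and the map $\sigma\mapsto\diag(\theta)\sigma$ transports both the posterior and its Glauber dynamics. We may therefore assume that $\theta=\1$, the all-ones vector. The convention for $\sign(0)$ causes no difficulty, since we only use that $\sign(v_i)v_i\ge0$. Write $\pi:=\pi_Y$, $\Omega^+:=\Omega^+_{\1}$, $\pi^+:=\pi(\,\cdot\mid\Omega^+)$ and $m:=m_{\1}=1-2r/n$, and set
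\begin{equation}\label{eq:parameters}
A:=\lambda\big(Y-\diag(Y)\big),\qquad
k:=\Big\lfloor\frac n{\lambda^3}\Big\rfloor,\qquad
R:=\Big\lfloor\Big(1-\frac{100}\lambda\Big)\frac n2\Big\rfloor .
\end{equation}
Then $P$ is the Glauber kernel of $\pi$. The change of variables, the scale of $k$ and the energy comparison~\eqref{eq:band} below follow~\cite{PS26}. From now on, $\lambda$ exceeds a large universal constant and $n$ is large in terms of $\lambda$.

\begin{proposition}\label{prop:inputs}
With probability $1-o(1)$, we have $\|W\|_{\op}\le3$, and the parameters \eqref{eq:parameters} satisfy \eqref{H1} and \eqref{H2}.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work on the event of Proposition~\ref{prop:inputs}. If $m(\sigma)\ge200/\lambda$, then $r(\sigma)+k\le R$. In particular $k\le R$, by taking $\sigma=\1$. Theorem~\ref{thm:mixing} with $\delta=1/(2\lambda^3)$ thus gives
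\begin{equation}\label{eq:merge}
\|P^t(\sigma,\cdot)-P^t(\tau,\cdot)\|_{\TV}\le n^{-12}
\quad\text{if } m(\sigma),m(\tau)\ge\frac{200}\lambda\text{ and }t\ge200\,n\log n .
\end{equation}

To identify the common law, let $B:=\{\sigma:|m(\sigma)|\le1/2\}$. For $\sigma\in B$,
\[
\log\frac{\pi(\sigma)}{\pi(\1)}
=\frac{\lambda^2n}2\big(m(\sigma)^2-1\big)+\frac\lambda2\big(\langle\sigma,W\sigma\rangle-\langle\1,W\1\rangle\big)
\le-\frac38\lambda^2n+3\lambda n .
\]
Summing over at most $2^n$ configurations yields
\begin{equation}\label{eq:band}
\pi(B)\le e^{-2n}.
\end{equation}
By symmetry, $\pi(\Omega^+)\ge1/2$. By reversibility, $\pi^+P$ has density $P\1_{\Omega^+}/\pi(\Omega^+)$ with respect to $\pi$, and $P\1_{\Omega^+}=\1_{\Omega^+}$ outside $B$. Hence $\|\pi^+P-\pi^+\|_{\TV}\le\pi(B)$, and by telescoping $\|\pi^+P^t-\pi^+\|_{\TV}\le t\,\pi(B)$. Now average \eqref{eq:merge} over $\tau\sim\pi^+$. Since $\pi^+(m<200/\lambda)\le2\pi(B)$, we obtain
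\begin{equation}\label{eq:final}
\|P^t(\sigma,\cdot)-\pi^+\|_{\TV}\le n^{-12}+(t+2)e^{-2n}\le n^{-11}
\end{equation}
for $m(\sigma)\ge200/\lambda$ and $200\,n\log n\le t\le e^n$. This proves (a).

For (b), put $v:=v(Y)$, $\sigma:=\sign(v)$ and $u:=\1/\sqrt n$. Then
\[
\lambda\langle v,u\rangle^2+3\ge\langle v,Yv\rangle\ge\langle u,Yu\rangle\ge\lambda-3 .
\]
Choose $s\in\{-1,+1\}$ with $s\langle v,u\rangle\ge0$, so that $\|sv-u\|_2^2\le2-2\langle v,u\rangle^2\le12/\lambda$. Each minus spin of $s\sigma$ contributes at least $1/n$ to $\|sv-u\|_2^2$. Therefore $r(s\sigma)\le12n/\lambda$, and \eqref{eq:final} applies to $s\sigma$.

The dynamics commutes with the global flip, so $\xi X_t$ has the same law from $\sigma$ as from $s\sigma$. This law is thus within $n^{-11}$ of the symmetrization of $\pi^+$. With $p:=\pi(m=0)$, the symmetrization has density $(1+\1_{\{m=0\}})/(1+p)$ with respect to $\pi$, so it is within $p\le e^{-2n}$ of $\pi$. This proves (b).
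\end{proof}

\section{Gradient contraction}\label{sec:gradient}

In this section we prove Theorem~\ref{thm:gradient}. Assume \eqref{H1} and fix $\sigma$ with $\Phi(\sigma)\le k$. An update at site $j$ flips the spin with probability $c_j(\sigma):=\phi(\sigma_j\ell_j(\sigma))$. Abbreviate
\[
c_j:=c_j(\sigma),\qquad c_j^i:=c_j(\sigma^{(i)}),\qquad w_j:=c_j(1-c_j),
\]
and define a matrix $M$ by $M_{ii}:=0$ and $M_{ij}:=(c_j^i-c_j)/w_j$ for $i\ne j$.

\begin{lemma}\label{lem:influence}
For every $g\in\R^n$ and $i\in[n]$,
\[
\|M\diag(w)g\|_{[k]}\le\frac18\|g\|_{[k]},\qquad \sum_{j=1}^nw_jM_{ij}^2\le\frac1{64}.
\]
\end{lemma}

\begin{proof}
We have $\phi'=-2\phi(1-\phi)$ and $|\phi''|\le2|\phi'|$, and hence $|\phi'(u+s)|\le e^{2|s|}|\phi'(u)|$. For $i\ne j$, flipping spin $i$ adds $-2\sigma_i\sigma_jA_{ij}$ to $\sigma_j\ell_j(\sigma)$. Since $|A_{ij}|\le1/40$, Taylor's theorem gives
\[
M_{ij}=4\sigma_i\sigma_jA_{ij}+E_{ij},\qquad |E_{ij}|\le8e^{4|A_{ij}|}A_{ij}^2\le9A_{ij}^2 .
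\]
This also holds for $i=j$, with $E_{ii}=0$. Let $|S|,|T|\le k$. By \eqref{H1}, every row and column of $A_{S,T}$ has Euclidean norm at most $1/40$. So every row and column of $E_{S,T}$ has $\ell^1$ norm at most $9/1600$, and Schur's test gives $\|E_{S,T}\|_{\op}\le9/1600$. Multiplying rows and columns by signs preserves operator norms, so
\begin{equation}\label{eq:M}
\|M\|_{k\times k}\le\frac4{40}+\frac9{1600}\le\frac18 .
\end{equation}

Since $\phi(-u)=1-\phi(u)$, we have $w_j\le\phi(\ell_j(\sigma))$. Thus $w$ lies in the polytope
\[
\Big\{x\in[0,1]^n:\sum_jx_j\le k\Big\},
\]
whose vertices are the indicators $\1_T$ with $|T|\le k$. For fixed $M$ and $g$, both $\|M\diag(x)g\|_{[k]}$ and $\sum_jx_jM_{ij}^2$ are convex in $x$, so it suffices to bound them at $x=\1_T$. There they equal $\max_{|S|\le k}\|M_{S,T}\,g_T\|_2$ and $\|M_{\{i\},T}\|_{\op}^2$, and \eqref{eq:M} applies.
\end{proof}

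\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
Write $g_i:=\nabla_if$, $g:=(g_i)_{i\le n}$ and $P=\frac1n\sum_jP_j$, where
\[
P_jf(\sigma):=(1-c_j(\sigma))f(\sigma)+c_j(\sigma)f(\sigma^{(j)}).
\]
The function $P_if$ does not depend on spin $i$, so $\nabla_iP_if=0$. For $j\ne i$, subtracting $P_jf(\sigma)$ from $P_jf(\sigma^{(i)})$ gives the product rule
\[
\nabla_iP_jf(\sigma)=(1-c_j^i)\,g_i(\sigma)+c_j^i\,g_i(\sigma^{(j)})+(c_j^i-c_j)\,g_j(\sigma).
\]
Averaging over $j$, we get
\begin{equation}\label{eq:split}
\nabla Pf(\sigma)=\alpha+\frac1nM\diag(w)g(\sigma),\qquad
\alpha_i:=\frac1n\sum_{j\ne i}\Big[(1-c_j^i)\,g_i(\sigma)+c_j^i\,g_i(\sigma^{(j)})\Big].
\end{equation}
The weights in $\alpha_i$ are transition probabilities from $\sigma^{(i)}$. We compare them with those from $\sigma$ by Cauchy--Schwarz:
\[
\alpha_i^2\le
\bigg(\frac1n\sum_{j\ne i}\bigg[\frac{(1-c_j^i)^2}{1-c_j}+\frac{(c_j^i)^2}{c_j}\bigg]\bigg)
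\bigg(\frac1n\sum_{j\ne i}\Big[(1-c_j)\,g_i(\sigma)^2+c_j\,g_i(\sigma^{(j)})^2\Big]\bigg).
\]
The second factor is at most $P(g_i^2)(\sigma)$. In the first factor, the $j$th summand equals
\[
1+\frac{(c_j^i-c_j)^2}{w_j}=1+w_jM_{ij}^2 ,
\]
so by Lemma~\ref{lem:influence} that factor is at most $(n-1+1/64)/n$. Summing over $i\in S$ and maximizing over $|S|\le k$ yields
\[
\|\alpha\|_{[k]}^2\le\Big(1-\frac{63}{64n}\Big)P\big(\|g\|_{[k]}^2\big)(\sigma).
\]
Put $\varepsilon:=1/(8n)$. By \eqref{eq:split} and Lemma~\ref{lem:influence},
\[
\|\nabla Pf(\sigma)\|_{[k]}^2
\le\big(\|\alpha\|_{[k]}+\varepsilon\|g(\sigma)\|_{[k]}\big)^2
\le(1+\varepsilon)\big(\|\alpha\|_{[k]}^2+\varepsilon\|g(\sigma)\|_{[k]}^2\big).
\]
The theorem follows because $(1+\varepsilon)(1-\frac{63}{64n})\le1-\frac3{4n}$ and $(1+\varepsilon)\varepsilon\le\frac1{4n}$.
\end{proof}

\section{Lifting the contraction}\label{sec:lifting}

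In this section we assume the hypotheses of Theorem~\ref{thm:mixing} and prove that theorem. Set
\[
V(\sigma):=2^{r(\sigma)-k},\qquad U:=\min\{V,1\},\qquad
\gamma:=\frac\delta{16},\qquad\eta:=2^{1-k/2},\qquad\rho:=1-\frac1{2n}.
\]
An update doubles $V$ if it creates a minus spin and halves $V$ if it removes one. For $r(\sigma)\le R$, condition \eqref{H2} therefore gives
\[
n\Big(\frac{PV(\sigma)}{V(\sigma)}-1\Big)
=\sum_{i:\sigma_i=+1}\phi(\ell_i(\sigma))-\frac12\sum_{i:\sigma_i=-1}\big(1-\phi(\ell_i(\sigma))\big)
\le\Phi(\sigma)-\frac{r(\sigma)}2
\le\frac k{16}-\frac{r(\sigma)}4 .
\]
If $r(\sigma)\ge k/2$, the right side is at most $-\gamma n$. Otherwise $PV(\sigma)\le2V(\sigma)\le\eta$. Hence
\begin{equation}\label{eq:drift}
PV\le(1-\gamma)V+\eta\qquad\text{on }\{r\le R\}.
\end{equation}

\begin{lemma}\label{lem:inductions}
For every $f:\Omega\to[0,1]$ and every integer $t\ge0$, the following hold on all of $\Omega$:
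\begin{align}
\frac1n\|\nabla P^tf\|_{[k]}^2&\le\rho^t+V+t\eta,\label{eq:first}\\
P^tU&\le\big((1-\gamma)^t+2^{k-R}\big)V+2t\eta.\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
Both left sides are at most $1$, and both bounds are clear for $t=0$. We argue by induction on $t$.

Let $u_t$ denote the left side of \eqref{eq:first}. On $\{r\ge k\}$ the bound is trivial, since $V\ge1$. On $\{r<k\}$ we have $\Phi\le k$ by \eqref{H2}, so Theorem~\ref{thm:gradient} applies to $P^tf$. Together with the induction hypothesis and \eqref{eq:drift}, it gives
\[
u_{t+1}\le\Big(1-\frac3{4n}\Big)Pu_t+\frac1{4n}u_t
\le\rho\big(\rho^t+V+(t+1)\eta\big)\le\rho^{t+1}+V+(t+1)\eta .
\]

For \eqref{eq:second}, put $a_t:=(1-\gamma)^t+2^{k-R}\le2$. On $\{r\ge R\}$ the bound is trivial, since $2^{k-R}V\ge1$. On $\{r<R\}$, the induction hypothesis and \eqref{eq:drift} give
\[
P^{t+1}U\le a_tPV+2t\eta\le a_{t+1}V+2(t+1)\eta .\qedhere
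\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Let $N:=\lceil60\,n\log n\rceil$, so that $\rho^N\le n^{-30}$. Fix $f:\Omega\to[0,1]$ and put $F:=P^Nf$. Any configuration $x$ can be joined to $\1$ by flipping its minus spins one at a time. This path has at most $n$ steps and $V$ decreases along it, so \eqref{eq:first} gives
\[
\big(F(x)-F(\1)\big)^2\le n^3\big(n^{-30}+V(x)+N\eta\big).
\]
The left side is also at most $1$, so we may replace $V$ by $U$. Now let $r(\sigma)\le R-k$, and average over $x\sim P^N(\sigma,\cdot)$. By Jensen's inequality and \eqref{eq:second},
\[
\big(P^{2N}f(\sigma)-F(\1)\big)^2
\le n^3\big(n^{-30}+2^ne^{-\gamma N}+2^{-k}+3N\eta\big)\le n^{-26}
\]
for all $n$ sufficiently large in terms of $\delta$. The same bound holds at $\tau$, so
\[
|P^{2N}f(\sigma)-P^{2N}f(\tau)|\le2n^{-13}\le n^{-12}.
\]
Taking the supremum over $f$ proves the claim at time $2N\le200\,n\log n$. It holds at all later times because $P$ contracts total variation distance.
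\end{proof}

\section{Estimates for the synchronization posterior}\label{sec:estimates}

It remains to prove Proposition~\ref{prop:inputs}. The argument is a variant of the one in~\cite[Section~7.1]{PS26}. We use the standard tail bound for GOE matrices~\cite[Theorem~II.11]{DS01}: for every fixed nonempty $I\subseteq[n]$ and every $s>0$,
\begin{equation}\label{eq:goe}
\P\Big(\|W_{I,I}\|_{\op}\ge2\sqrt{|I|/n}+s\Big)\le2e^{-ns^2/4}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:inputs}]
Put $D:=\lambda\diag(Y)$ and $z:=W\1$, so that $A=\frac{\lambda^2}n\1\1^\top+\lambda W-D$. We claim that, with probability $1-o(1)$,
\begin{equation}\label{eq:event}
\|W\|_{\op}\le3,\qquad
\lambda\max_{|I|=2k}\|W_{I,I}\|_{\op}\le2\sqrt{\frac2\lambda}+\frac1{100},\qquad
\|D\|_{\op}\le\frac1{100},\qquad
\sum_{i=1}^nz_i^4\le4n .
\end{equation}
The first bound is \eqref{eq:goe} with $I=[n]$ and $s=1$. For the second, take $s=1/(100\lambda)$ and use a union bound. There are at most $\exp(2n\lambda^{-3}\log(e\lambda^3))$ sets $I$, and $2\lambda^{-3}\log(e\lambda^3)<s^2/4$ for large $\lambda$. The third holds because $D_{ii}=\lambda^2/n+\lambda W_{ii}$ and $\max_i|W_{ii}|\to0$ in probability. Finally, $z$ is centered Gaussian with covariance $I_n+\1\1^\top/n$. It thus has the law of $(Z_i+Z_0/\sqrt n)_{i\le n}$ for independent standard Gaussians $Z_0,\dots,Z_n$, and $n^{-1}\sum_iz_i^4\to3$ in probability by the law of large numbers.

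Assume \eqref{eq:event}. Any two sets of size at most $k$ lie in a common set of size $2k$. Hence
\[
\|A\|_{k\times k}\le\frac{\lambda^2k}n+2\sqrt{\frac2\lambda}+\frac2{100}\le\frac1{40}
\]
for large $\lambda$, which is \eqref{H1}.

For \eqref{H2}, fix $\sigma$ with $r:=r(\sigma)\le R$, and put $a:=\lambda m(\sigma)$, so that $100\le a\le\lambda$. Let $T$ be the set of minus spins and $b:=W\1_T$. Then $\|b\|_2^2\le9r$, and since $\sigma=\1-2\cdot\1_T$,
\[
\ell_i(\sigma)=\lambda(a+z_i-2b_i)-D_{ii}\sigma_i .
\]
If $|z_i|\le a/4$ and $|b_i|\le a/8$, then $\ell_i(\sigma)\ge a^2/2-1$, and so $\phi(\ell_i(\sigma))\le e^{2-a^2}\le4/a^4$. By Markov's inequality, the number of remaining sites is at most
\[
\frac{256}{a^4}\sum_iz_i^4+\frac{64}{a^2}\|b\|_2^2\le\frac{1024\,n}{a^4}+\frac{576\,r}{a^2}.
\]
Using $\phi\le1$ at those sites and $a\ge100$, we obtain
\[
\Phi(\sigma)\le\frac{1028\,n}{a^4}+\frac r8 .
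\]
If $m(\sigma)\le1/2$, then $n\le4r$ and the first term is at most $r/8$. If $m(\sigma)>1/2$, then $a>\lambda/2$ and the first term is at most $16448\,n/\lambda^4$, which is at most $k/16$ for large $\lambda$. In both cases \eqref{H2} holds.
\end{proof}

\subsection*{Statement of AI use}
The proofs and the text of this paper were produced by an AI system.

\end{document}
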